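\documentclass[11pt,a4paper,twoside]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{cite}
\usepackage[bookmarks=false,hidelinks]{hyperref}
\allowdisplaybreaks

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{condition}{Assumption}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{A short proof of the large deviations principle for invariant measures of stochastic Burgers equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bai, Feng and Zhao proved that the invariant measures of the stochastic Burgers equation on $(0,1)$ satisfy a large deviations principle, governed by the quasi-potential, when the noise vanishes and its covariance tends to $(-\Delta)^\alpha$, $0\le\alpha<1/2$. We give a short proof of this theorem. One application of It\^o's formula compares the controlled solution with the skeleton started at zero, uniformly in time. The Bou\'e-Dupuis formula then yields both large deviations bounds directly. The proof uses no large deviations principle for paths, no tail or moment estimate for the invariant measures, and no ergodicity. It also gives an explicit upper bound at every fixed noise level.

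\medskip
\noindent{\bf MSC2020 subject classifications:} Primary 60F10, 60H15; secondary 35R60, 37L40.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the stationary behaviour, for small $\epsilon$, of the stochastic Burgers equation (SBE)
\begin{equation}\label{sbe1}
\partial_tu_\epsilon(t,\xi)=\Delta u_\epsilon(t,\xi)+\frac12D\big(u_\epsilon^2(t,\xi)\big)+\sqrt{\epsilon Q_\epsilon}\,\partial_tW(t,\xi),\qquad t\ge0,\ \xi\in(0,1),
\end{equation}
with $u_\epsilon(t,0)=u_\epsilon(t,1)=0$. Here $D=\partial_\xi$ and $\partial_tW$ is a space-time white noise. The covariance $Q_\epsilon$ is a trace class regularisation of $(-\Delta)^\alpha$, $0\le\alpha<1/2$, and the regularisation is removed as $\epsilon\to0$.

Well-posedness of the SBE goes back to Da Prato, Debussche and Temam \cite{DDT}, and its ergodic properties were studied by Goldys and Maslowski \cite{GM}. Bai, Feng and Zhao \cite{BFZ} proved that the invariant measures $\nu_\epsilon$ of Eq.~\eqref{sbe1} satisfy a large deviations principle (LDP) in $L^2(0,1)$, with the quasi-potential as good rate function. Our aim is a simpler proof of that result, which we restate as Theorem \ref{main}.

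The proof in \cite{BFZ} follows the scheme of Sowers \cite{Sow}, as developed by Cerrai and R\"ockner \cite{CR}, Brze\'zniak and Cerrai \cite{BC}, and Cerrai and Paskal \cite{CP}. It needs two forms of the uniform LDP for paths, exponential tightness of $\nu_\epsilon$ in a fractional Sobolev space, and an analysis of long excursions by the Markov property. Several later works shorten or avoid parts of this scheme. Liu, Tang and Zhang \cite{LTZ}, following Gao, Liu, Sun and Zheng \cite{GLSZ}, construct stationary solutions by pull-back, prove an LDP for them on the whole time axis, and then apply the contraction principle. They cover the SBE with a fixed Hilbert-Schmidt noise coefficient. For reaction-diffusion equations, Wang and Yang \cite{WY} replace exponential tightness by contraction, a moment bound, and a path LDP that is uniform over all initial data. Most recently, Bai, Feng and Zhao \cite{BFZ2} gave a general criterion with three main inputs: a path LDP that is uniform on bounded sets, an exponential estimate for $\nu_\epsilon$ outside large balls, and an endpoint estimate for long controlled paths. Their application to the SBE takes the path LDP and the properties of the quasi-potential from \cite{BFZ}.

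All these arguments pass through an LDP for paths. We avoid it by letting time tend to infinity at fixed $\epsilon$. Let $u$ be the solution of Eq.~\eqref{sbe1} started at an arbitrary point $x$ and perturbed by a control $v$. Let $y$ be the noiseless solution with the same control, \emph{started at zero}. In the energy inequality for $u-y$, the Gronwall factor involves $y$ alone, and the total dissipation of $y$ is bounded by the energy of $v$. This gives
\begin{equation}\label{intro key}
\E\Big[e^{-\int_0^T\|v(t)\|^2dt}\,\|u(T)-y(T)\|^2\Big]\le e^{-T}\|x\|^2+\epsilon\Tr Q_\epsilon\qquad\text{for all }T>0.
\end{equation}
The state $y(T)$ is reached from zero, so its quasi-potential is at most the cost of $v$. Inserting these two facts in the Bou\'e-Dupuis formula gives two-sided bounds on exponential integrals of $u_\epsilon(T)$, in which $x$ disappears as $T\to\infty$. Every invariant measure inherits these bounds by Fatou's lemma, and the LDP follows.

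The individual tools are known. The variational formula is due to Bou\'e and Dupuis \cite{BoD} and, in infinite dimensions, to Budhiraja and Dupuis \cite{BD}. On a fixed time interval, comparison with the skeleton driven by the same random control is the criterion used by Salins \cite{Sal}. The exponential weight in \eqref{intro key} is the usual device for proving uniqueness, see Schmalfuss \cite{Sch} and Liu and R\"ockner \cite{LR}. The argument closest to our upper bound is in \cite[Section 2]{BFZ2}. There the variational formula is applied to a truncated distance function of the terminal value, and a bound on $u(T)-y(T)$ that is uniform in $T$ yields the estimate outside large balls. Our observation is that for the SBE this difference is \emph{small} for all large $T$, whatever the initial value, and that this gives both large deviations bounds. To show that the quasi-potential is a good rate function, we take limits of paths on $(-\infty,0]$ as in Brze\'zniak, Cerrai and Freidlin \cite{BCF} and in \cite{BFZ}. A cut-off in time replaces the controllability lemmas of those papers.

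No result of \cite{BFZ} or \cite{BFZ2} is used below. We rely only on standard well-posedness, It\^o's formula and the variational formula. We do not revisit the path LDP of \cite{BFZ}, which is not needed here, or the case of a fixed covariance of infinite trace treated in \cite{BFZ2}.

Section \ref{sec:prelim} fixes the setting and states the standard results we use. Section \ref{sec:rate} treats the skeleton equation and shows that the quasi-potential has compact level sets. In Section \ref{sec:LDP} we state the main theorem, prove \eqref{intro key}, and deduce the lower and upper bounds.

\section{Preliminaries}\label{sec:prelim}

Let $H=L^2(0,1)$, with inner product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. Let $A=-\Delta$ with Dirichlet boundary conditions, so that $Ae_k=(k\pi)^2e_k$ for $e_k(\xi)=\sqrt2\sin(k\pi\xi)$, $k\ge1$. For $s\in\mathbb R$, let $H^s$ be the completion of the span of the $e_k$ under $\|u\|_s=\|A^{s/2}u\|$. These norms increase with $s$, and $\|u\|_1=\|Du\|$. For $s>1/2$, the Cauchy-Schwarz inequality gives $\|u\|_{L^\infty}\le c_s\|u\|_s$ with $c_s^2=2\sum_k(k\pi)^{-2s}$. In particular $c_1<1$.

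Fix $0\le\alpha<1/2$ and put $c=c_{1-\alpha}$. Write $B(y)=\frac12D(y^2)=yDy$. For $y\in H^1$ we have
\begin{equation}\label{B1}
\langle B(y),y\rangle=0,\qquad \|B(y)\|\le c\|y\|_{1-\alpha}\|y\|_1 .
\end{equation}
Since $B(y+w)-B(y)=B(w)+D(yw)$, an integration by parts gives, for $y,w\in H^1$,
\begin{equation}\label{B2}
2\langle B(y+w)-B(y),w\rangle=-2\langle yw,Dw\rangle\le\|w\|_1^2+\|y\|_1^2\|w\|^2 .
\end{equation}

We make the following assumption on the noise throughout.

\begin{condition}\label{assumption}
The covariance is $Q_\epsilon=A^\alpha(I+\delta(\epsilon)A^\beta)^{-1}$, where $0\le\alpha<1/2$, $\beta-\alpha>1/2$, $\delta(\epsilon)>0$, and
\[
\lim_{\epsilon\to0}\delta(\epsilon)=0,\qquad\lim_{\epsilon\to0}\epsilon\,\delta(\epsilon)^{-\frac{1+2\alpha}{2\beta}}=0 .
\]
\end{condition}

This is the assumption of \cite{BFZ} without the further restriction $\beta-\alpha<1$. Write $\sqrt{Q_\epsilon}=A^{\alpha/2}R_\epsilon$ with $R_\epsilon=(I+\delta(\epsilon)A^\beta)^{-1/2}$. The series
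\[
\Tr Q_\epsilon=\sum_{k\ge1}\frac{(k\pi)^{2\alpha}}{1+\delta(\epsilon)(k\pi)^{2\beta}}
\]
converges. When $\delta(\epsilon)\le1$, splitting it at $k=\delta(\epsilon)^{-1/(2\beta)}$ bounds it by $C\delta(\epsilon)^{-(1+2\alpha)/(2\beta)}$. Hence, as $\epsilon\to0$,
\begin{equation}\label{noise}
\|R_\epsilon\|_{L(H)}\le1,\qquad R_\epsilon h\to h\ \text{ for all }h\in H,\qquad\kappa_\epsilon:=\epsilon\Tr Q_\epsilon\to0 .
\end{equation}
These are the only consequences of Assumption \ref{assumption} that we use.

Let $W=\sum_kW_ke_k$ be a cylindrical Wiener process in $H$, with its augmented filtration. We identify $W$ with the sequence $(W_k)$ of independent Brownian motions. Eq.~\eqref{sbe1} becomes
\begin{equation}\label{sbe2}
du+Au\,dt=B(u)\,dt+\sqrt{\epsilon Q_\epsilon}\,dW,\qquad u(0)=x\in H .
\end{equation}
By a solution on $[0,T]$ we always mean one with paths in $X_T=C([0,T];H)\cap L^2(0,T;H^1)$, the equation holding in $H^{-1}$. Note that $B$ maps $X_T$ into $L^2(0,T;H^{-1})$. We use three classical facts.
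\begin{enumerate}
\item[(a)] For $g\in L^2(0,T;H^{-1})$, the equation $y'+Ay=B(y)+g$, $y(0)=0$, has a unique solution. It is the weak limit in $L^2(0,T;H^1)$ of its Galerkin approximations in the basis $(e_k)$. The construction is the same as for the 2D Navier-Stokes equations \cite[Chapter III]{Tem}.
\item[(b)] Eq.~\eqref{sbe2} has a pathwise unique adapted solution $u_\epsilon^x$. It is a Borel function of $W$, and these solutions form a Markov family \cite{DDT}, \cite[Section 5.1]{LR}.
\item[(c)] Let $w$ be adapted with paths in $X_T$, and suppose $dw=b\,dt+\sqrt{\epsilon Q_\epsilon}\,dW$ with $b$ progressively measurable and almost surely in $L^2(0,T;H^{-1})$. Then
\[
d\|w\|^2=\big(2\langle b,w\rangle+\kappa_\epsilon\big)\,dt+d\mathcal M
\]
for a continuous local martingale $\mathcal M$. This is \cite[Theorem 4.2.5]{LR} after localisation.
\end{enumerate}
These solutions coincide with the mild solutions used in \cite{BFZ}. Indeed, they satisfy the variation of constants formula, and the bound $\|e^{-tA}Dg\|\le Ct^{-3/4}\|g\|_{L^1}$ makes mild solutions unique in $L^\infty(0,T;H)$.

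For an $H$-valued function $f$ on a time interval, let $\cE(f)=\frac12\int\|f(t)\|^2dt$, the integral being taken over that interval. Let $\mathcal P_T$ be the set of predictable $H$-valued processes $v$ on $[0,T]$ such that $\cE(v)$ is bounded by a deterministic constant. The Bou\'e-Dupuis formula (\cite{BD}, \cite[Theorem 2]{BDM}) states that, for every bounded Borel function $G$ on $C([0,T];\mathbb R^\infty)$,
\[
-\log\E e^{-G(W)}=\inf_{v\in\mathcal P_T}\E\Big[\cE(v)+G\Big(W+\int_0^\cdot v(s)\,ds\Big)\Big].
\]
It is often stated for all predictable controls of almost surely finite energy. Stopping such a control when its energy reaches $n$, and letting $n\to\infty$, shows that the infimum is the same.

For $v\in\mathcal P_T$, Girsanov's theorem shows that replacing $W$ by $W+\epsilon^{-1/2}\int_0^\cdot v\,ds$ in the solution map of (b) gives the solution $u^x_{\epsilon,v}$ of
\begin{equation}\label{controlled}
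du+Au\,dt=\big(B(u)+A^{\alpha/2}R_\epsilon v\big)\,dt+\sqrt{\epsilon Q_\epsilon}\,dW,\qquad u(0)=x .
\end{equation}
Therefore, for every bounded Borel function $F:H\to\mathbb R$,
\begin{equation}\label{BD}
-\epsilon\log\E e^{-F(u^x_\epsilon(T))/\epsilon}=\inf_{v\in\mathcal P_T}\E\big[\cE(v)+F(u^x_{\epsilon,v}(T))\big].
\end{equation}

As in \cite{BFZ}, we use the Freidlin-Wentzell form of the LDP. We write $B_H(\phi,a)$ for the open ball in $H$ with centre $\phi$ and radius $a$.

\begin{definition}\label{def LDP}
A function $U:H\to[0,\infty]$ is a good rate function if $\Phi(r)=\{\phi\in H:U(\phi)\le r\}$ is compact for every $r\ge0$. Probability measures $\{\nu_\epsilon\}_{\epsilon>0}$ on $H$ satisfy the LDP with rate function $U$ if, for all $r_0\ge0$ and $a,\gamma>0$, the following hold for all sufficiently small $\epsilon$.
\begin{enumerate}
\item[(1)] (Lower bound) $\nu_\epsilon(B_H(\phi,a))\ge e^{-(U(\phi)+\gamma)/\epsilon}$ for all $\phi\in\Phi(r_0)$.
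\item[(2)] (Upper bound) $\nu_\epsilon(\{h:\dist(h,\Phi(r))\ge a\})\le e^{-(r-\gamma)/\epsilon}$ for all $0\le r\le r_0$.
\end{enumerate}
\end{definition}

\section{The rate function}\label{sec:rate}

For $f\in L^2(0,T;H)$, let $y_f$ be the solution of the skeleton equation
\begin{equation}\label{skeleton}
y'+Ay=B(y)+A^{\alpha/2}f
\end{equation}
with $y(0)=0$. The quasi-potential is
\begin{equation}\label{U}
U(\phi)=\inf\big\{\cE(f):\ T>0,\ f\in L^2(0,T;H),\ y_f(T)=\phi\big\},\qquad\phi\in H,
\end{equation}
with $\inf\emptyset=\infty$. Clearly $U(0)=0$. In \cite{BFZ} the quasi-potential is written as the infimum of $\frac12\int_0^T\|y'+Ay-B(y)\|_{-\alpha}^2\,dt$ over paths from $0$ to $\phi$. That action is, by definition, finite exactly when $y=y_f$ for some $f$, and it then equals $\cE(f)$. So the two definitions agree. From now on $\Phi(r)$ denotes the level sets of \eqref{U}.

\subsection{The skeleton equation}

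The point of the next lemma is that none of its bounds depends on $T$.

\begin{lemma}\label{lem skeleton}
For all $T>0$ and $f,g\in L^2(0,T;H)$,
\begin{align}
\int_0^T\|y_f(t)\|_1^2\,dt&\le2\cE(f),\label{S1}\\
\sup_{t\le T}\|y_f(t)\|_{1-\alpha}^2&\le2\cE(f)\,e^{2c^2\cE(f)},\label{S2}\\
\sup_{t\le T}\|y_g(t)-y_f(t)\|^2&\le2\cE(g-f)\,e^{2\cE(f)}.\label{S3}
\end{align}
\end{lemma}

\begin{proof}
Write $y=y_f$. Testing Eq.~\eqref{skeleton} with $y$ and using \eqref{B1}, we get
\[
\frac{d}{dt}\|y\|^2+2\|y\|_1^2=2\langle f,A^{\alpha/2}y\rangle\le\|f\|^2+\|y\|_1^2,
\]
which gives \eqref{S1}. Testing with $A^{1-\alpha}y$ instead, we get
\[
\frac{d}{dt}\|y\|_{1-\alpha}^2+2\|y\|_{2-\alpha}^2=2\big\langle A^{-\alpha/2}B(y)+f,A^{1-\alpha/2}y\big\rangle\le\|B(y)\|^2+\|f\|^2+2\|y\|_{2-\alpha}^2 .
\]
By \eqref{B1}, $\frac{d}{dt}\|y\|_{1-\alpha}^2\le c^2\|y\|_1^2\|y\|_{1-\alpha}^2+\|f\|^2$. Gronwall's inequality and \eqref{S1} give \eqref{S2}. To justify this, both computations are carried out on the Galerkin approximations, and the bound passes to the limit by weak lower semicontinuity.

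Finally, let $w=y_g-y$. By \eqref{B2},
\[
\frac{d}{dt}\|w\|^2+2\|w\|_1^2\le\big(\|w\|_1^2+\|y\|_1^2\|w\|^2\big)+\big(\|g-f\|^2+\|w\|_1^2\big),
\]
and \eqref{S3} follows from Gronwall's inequality and \eqref{S1}.
\end{proof}

\subsection{The quasi-potential}

\begin{proposition}\label{prop good}
For every $r\ge0$, the set $\Phi(r)$ is compact in $H$.
\end{proposition}

\begin{proof}
Let $\phi_n\in\Phi(r)$. Choose controls of energy at most $r+1/n$ that steer $0$ to $\phi_n$. Shift time so that they end at $t=0$, and extend both controls and paths by zero to $\mathbb R_-=(-\infty,0]$. We obtain solutions $(y_n,f_n)$ of Eq.~\eqref{skeleton} on $\mathbb R_-$ with $y_n(0)=\phi_n$ and $\cE(f_n)\le r+1/n$.

By \eqref{S1} and \eqref{S2}, $(y_n)$ is bounded in $L^2(\mathbb R_-;H^1)\cap L^\infty(\mathbb R_-;H^{1-\alpha})$. By \eqref{B1} and the equation, $(y_n')$ is bounded in $L^2(\mathbb R_-;H^{-1})$. Thus the $y_n$ take values in a fixed compact subset of $H$. They are equicontinuous in $H^{-1}$, and hence in $H$. By the Arzel\`a-Ascoli theorem, along a subsequence,
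\[
y_n\to y\ \text{ in }C([-T,0];H)\text{ for every }T,\qquad f_n\rightharpoonup f\ \text{ in }L^2(\mathbb R_-;H).
\]
In particular $\phi_n\to\phi:=y(0)$ and $\cE(f)\le r$. The path $y$ inherits the bounds on $y_n$, so $y$ and $B(y)$ belong to $L^2(\mathbb R_-;H)$ by \eqref{B1}. Since $\langle B(y_n),e_k\rangle=-\frac12\int_0^1y_n^2De_k\,d\xi$ converges to $\langle B(y),e_k\rangle$ locally uniformly in time, $(y,f)$ solves Eq.~\eqref{skeleton} on $\mathbb R_-$.

It remains to show that $U(\phi)\le r$. Let $\chi$ be the continuous function equal to $0$ for $t\le-T-1$, equal to $1$ for $t\ge-T$, and affine in between. Since $B(\chi y)=\chi^2B(y)$, the path $\chi y$ solves Eq.~\eqref{skeleton} on $[-T-1,0]$ with the control
\[
f_T=\chi f+A^{-\alpha/2}\big(\chi'y+(\chi-\chi^2)B(y)\big),
\]
and it goes from $0$ to $\phi$. Therefore
\[
\sqrt{2U(\phi)}\le\|f_T\|_{L^2(-T-1,0;H)}\le\sqrt{2r}+\|y\|_{L^2(-T-1,-T;H)}+\|B(y)\|_{L^2(-T-1,-T;H)} .
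\]
The last two terms vanish as $T\to\infty$, so $\phi\in\Phi(r)$.
\end{proof}

\section{LDP for the invariant measures}\label{sec:LDP}

We now prove the main theorem.

\begin{theorem}\label{main}
Suppose Assumption \ref{assumption} holds. For each $\epsilon>0$, let $\nu_\epsilon$ be any invariant probability measure of Eq.~\eqref{sbe2} on $H$. Then $\{\nu_\epsilon\}_{\epsilon>0}$ satisfies the LDP in $H$, with the quasi-potential \eqref{U} as good rate function.
\end{theorem}

When $1/2<\beta-\alpha<1$ there is exactly one invariant measure \cite{GM}, and this is the theorem of \cite{BFZ} (Theorem 5.1 in the arXiv version). The rate function is good by Proposition \ref{prop good}, so only the two bounds of Definition \ref{def LDP} remain.

\subsection{Estimates uniform in time}

For $v\in\mathcal P_T$, the skeleton $y_{R_\epsilon v}$ is defined path by path. It is adapted by \eqref{S3}. It starts at $0$, while $u^x_{\epsilon,v}$ starts at $x$.

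\begin{lemma}\label{lem key}
For all $\epsilon,T>0$, $x\in H$ and $v\in\mathcal P_T$,
\[
\E\Big[e^{-2\cE(v)}\big\|u^x_{\epsilon,v}(T)-y_{R_\epsilon v}(T)\big\|^2\Big]\le e^{-T}\|x\|^2+\kappa_\epsilon .
\]
\end{lemma}

\begin{proof}
Write $y=y_{R_\epsilon v}$ and $w=u^x_{\epsilon,v}-y$. The control terms in Eqs.~\eqref{controlled} and \eqref{skeleton} cancel, so
\[
dw+Aw\,dt=\big(B(y+w)-B(y)\big)\,dt+\sqrt{\epsilon Q_\epsilon}\,dW,\qquad w(0)=x .
\]
By It\^o's formula, \eqref{B2} and $\|w\|\le\|w\|_1$,
\[
d\|w\|^2\le\big((\|y\|_1^2-1)\|w\|^2+\kappa_\epsilon\big)\,dt+d\mathcal M .
\]
Let $\rho(t)=\int_0^t\|y(s)\|_1^2\,ds$. The product rule gives
\[
e^{t-\rho(t)}\|w(t)\|^2\le\|x\|^2+\kappa_\epsilon e^t+\int_0^te^{s-\rho(s)}\,d\mathcal M(s).
\]
The last term is a local martingale. Stopping it, taking expectations and using Fatou's lemma, we obtain $\E[e^{-\rho(T)}\|w(T)\|^2]\le e^{-T}\|x\|^2+\kappa_\epsilon$. Finally, $\rho(T)\le2\cE(R_\epsilon v)\le2\cE(v)$ by \eqref{S1} and \eqref{noise}.
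\end{proof}

\begin{proposition}\label{prop Laplace}
Let $F:H\to[0,M]$ be Lipschitz with constant $L$, and set
\[
\Lambda_\epsilon(F)=-\epsilon\log\int_He^{-F/\epsilon}\,d\nu_\epsilon .
\]
Then, for all $\epsilon,S>0$ and $f\in L^2(0,S;H)$,
\begin{equation}\label{Laplace}
\inf_H(F+U)-Le^M\sqrt{\kappa_\epsilon}\ \le\ \Lambda_\epsilon(F)\ \le\ \cE(f)+F\big(y_{R_\epsilon f}(S)\big)+Le^{\cE(f)}\sqrt{\kappa_\epsilon}.
\end{equation}
\end{proposition}

\begin{proof}
Fix $\epsilon$. Let $V_T(x)$ be the common value of the two sides of \eqref{BD}, and let $\eta_T(x)=(e^{-T}\|x\|^2+\kappa_\epsilon)^{1/2}$. For $v\in\mathcal P_T$, abbreviate $u=u^x_{\epsilon,v}(T)$ and $y=y_{R_\epsilon v}(T)$. By Lemma \ref{lem key} and the Cauchy-Schwarz inequality,
\begin{equation}\label{first moment}
\E\big[e^{-\cE(v)}\|u-y\|\big]\le\eta_T(x).
\end{equation}

Put $m=\inf_H(F+U)$, and note that $m\le F(0)\le M$. We claim that, almost surely,
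\[
\cE(v)+F(u)\ge m-Le^{M-\cE(v)}\|u-y\| .
\]
If $\cE(v)>M$, this holds because $F\ge0$ and $m\le M$. If $\cE(v)\le M$, we use that $U(y)\le\cE(R_\epsilon v)\le\cE(v)$, by the definition of $U$. The left side is then at least $U(y)+F(y)-L\|u-y\|\ge m-L\|u-y\|$, and the claim follows. Taking expectations, using \eqref{first moment} and minimising over $v$, we get
\begin{equation}\label{V lower}
V_T(x)\ge m-Le^M\eta_T(x).
\end{equation}

Next, for $T\ge S$, take the deterministic control that vanishes on $[0,T-S)$ and equals $f(\cdot-T+S)$ on $[T-S,T]$. Its skeleton stays at $0$ until time $T-S$, so $y=y_{R_\epsilon f}(S)$. By \eqref{BD} and \eqref{first moment},
\begin{equation}\label{V upper}
V_T(x)\le\cE(f)+F\big(y_{R_\epsilon f}(S)\big)+Le^{\cE(f)}\eta_T(x).
\end{equation}

For every $x$, we have $\eta_T(x)\to\sqrt{\kappa_\epsilon}$ as $T\to\infty$. By \eqref{V lower} and \eqref{V upper}, $\liminf_TV_T(x)$ and $\limsup_TV_T(x)$ therefore lie between the outer terms of \eqref{Laplace}. By invariance,
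\[
e^{-\Lambda_\epsilon(F)/\epsilon}=\int_H\E e^{-F(u^x_\epsilon(T))/\epsilon}\,\nu_\epsilon(dx)=\int_He^{-V_T(x)/\epsilon}\,\nu_\epsilon(dx)\qquad\text{for every }T .
\]
The integrand takes values in $[0,1]$. Letting $T\to\infty$ and applying Fatou's lemma in both directions, we obtain \eqref{Laplace}.
\end{proof}

\subsection{Lower bound}

\begin{proposition}\label{prop lower}
Let $r_0\ge0$ and $a,\gamma>0$. For all sufficiently small $\epsilon$,
\[
\nu_\epsilon(B_H(\phi,a))\ge\exp\Big(-\frac{U(\phi)+\gamma}{\epsilon}\Big)\qquad\text{for all }\phi\in\Phi(r_0).
\]
\end{proposition}

\begin{proof}
First fix $\phi\in\Phi(r_0)$. Choose $S$ and $f$ with $y_f(S)=\phi$ and $\cE(f)<U(\phi)+\gamma/2$. Let
\[
F(h)=(U(\phi)+\gamma)\min\{1,\|h-\phi\|/a\}.
\]
By \eqref{noise} and dominated convergence, $R_\epsilon f\to f$ in $L^2(0,S;H)$. So \eqref{S3} gives $F(y_{R_\epsilon f}(S))\to F(\phi)=0$. The second inequality in \eqref{Laplace} then shows that $\Lambda_\epsilon(F)\le U(\phi)+\gamma/2$ for small $\epsilon$. Since $F\ge0$ everywhere and $F=U(\phi)+\gamma$ outside $B_H(\phi,a)$,
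\[
\nu_\epsilon(B_H(\phi,a))\ge e^{-(U(\phi)+\gamma/2)/\epsilon}-e^{-(U(\phi)+\gamma)/\epsilon}\ge e^{-(U(\phi)+\gamma)/\epsilon}
\]
for small $\epsilon$.

For uniformity in $\phi$, split the compact set $\Phi(r_0)$ into finitely many nonempty sets $K_i$ of diameter at most $a/2$. Pick $\phi_i\in K_i$ with $U(\phi_i)\le\inf_{K_i}U+\gamma/2$. For $\phi\in K_i$ we have $B_H(\phi,a)\supset B_H(\phi_i,a/2)$ and $U(\phi_i)\le U(\phi)+\gamma/2$. It thus suffices to apply the first step to the points $\phi_i$, with $a/2$ and $\gamma/2$ in place of $a$ and $\gamma$.
\end{proof}

\subsection{Upper bound}

The upper bound holds in an explicit form for every $\epsilon$.

\begin{proposition}\label{prop upper}
For all $r\ge0$ and $a,\epsilon>0$,
\[
\nu_\epsilon\big(\{h\in H:\dist(h,\Phi(r))\ge a\}\big)\le\exp\Big(-\frac1\epsilon\Big[r-\frac{re^r}{a}\sqrt{\epsilon\Tr Q_\epsilon}\Big]\Big).
\]
\end{proposition}

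\begin{proof}
Let $F(h)=r\max\{0,1-\dist(h,\Phi(r))/a\}$, so that we may take $M=r$ and $L=r/a$. We have $F=r$ on $\Phi(r)$ and $U>r$ off $\Phi(r)$, hence $\inf_H(F+U)\ge r$. Since $F$ vanishes on the set in question, the measure of that set is at most $e^{-\Lambda_\epsilon(F)/\epsilon}$. The first inequality in \eqref{Laplace} concludes the proof.
\end{proof}

Since $\epsilon\Tr Q_\epsilon\to0$, the term $re^ra^{-1}\sqrt{\epsilon\Tr Q_\epsilon}$ is at most $\gamma$ for all $r\le r_0$ once $\epsilon$ is small. This is part (2) of Definition \ref{def LDP}, and part (1) is Proposition \ref{prop lower}. Theorem \ref{main} is proved.

\end{document}
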